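\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[bookmarks=false]{hyperref}

\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\L{{\mathcal L}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\O{{\mathcal O}}
\def\Q{{\mathbb Q}}
\def\ol{\overline}
\def\Hom{\operatorname{Hom}}
\def\sHom{\mathcal Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title[Weak positivity theorem]{A short proof of the weak positivity theorem in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Ejiri's weak positivity theorem for direct images of relative log pluricanonical sheaves in characteristic $p$. The theorem is reduced to one explicit induction and a count of monomials. No numerical invariant, vanishing theorem or regularity argument is needed.
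\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f:X\to Y$ be a fibration of smooth projective varieties. Over the complex numbers, work of Fujita \cite{Fuj78} and Kawamata \cite{Kaw82} led to Viehweg's theorem that all the sheaves $f_*\omega_{X/Y}^m$, $m\ge1$, are weakly positive \cite{Vie83}. This is a basic tool for Iitaka's conjecture and for moduli theory.

In characteristic $p>0$ the statement is false, as an example of Moret-Bailly shows \cite{MB81}, so one has to restrict the fibers. Koll\'ar obtained semipositivity for $m\ge2$ for one-parameter families of generically nodal curves \cite{Kol90}. Patakfalvi obtained it for $m\gg0$ for canonically polarized families with $F$-pure fibers \cite{Pat14}. Ejiri then found a condition which involves only the canonical ring of the geometric generic fiber and its Frobenius stable part $S^0$ (Definition \ref{defn:S0}). Our purpose is to give a simpler proof of his result \cite[Theorem~1.1]{Eji17}. From here on, the base field is algebraically closed of characteristic $p>0$.

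\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Consider a separable surjective morphism $f:X\to Y$ of smooth projective varieties, with geometric generic fiber $X_{\ol\eta}$. Let $\Delta\ge0$ be a $\Q$-divisor on $X$, and let $a$ be a positive integer prime to $p$ with $a\Delta$ integral. Put $D:=a(K_{X_{\ol\eta}}+\Delta_{\ol\eta})$, and let $m_0>0$ be an integer. Suppose that
\begin{itemize}
\item[(i)] $\bigoplus_{m\ge0}H^0(X_{\ol\eta},mD)$ is finitely generated over $k(\ol\eta)$, and
\item[(ii)] $S^0(X_{\ol\eta},\Delta_{\ol\eta},mD)=H^0(X_{\ol\eta},mD)$ for all $m\ge m_0$.
\end{itemize}
Then the sheaves $\G_m:=f_*\O_X(am(K_{X/Y}+\Delta))$ with $m\ge m_0$ are weakly positive.
\end{thm}

We prove the theorem in the generality of \cite[Theorem~5.1]{Eji17}, where $X$ and $Y$ are only normal and $K_X+\Delta$ need not be $\Q$-Cartier.

The proof rests on the following statement. For a suitable power $q=p^e$ and a suitable ample divisor $H$, both fixed once and for all, the sheaf
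\begin{equation}\label{eq:intro}
\bigl({F_Y^{ej}}^*\G_m\bigr)\bigl(m(q-1)^jH\bigr)
\end{equation}
is generically globally generated for all $j\ge0$ and $m\ge m_0$. This follows by induction: multiplication of sections lowers $m$, and the trace of the relative Frobenius morphism lowers $j$. Since $(q-1)^j$ is negligible compared with $q^j$, weak positivity follows by extracting $q^j$-th powers from monomials.

Let us compare this with the earlier arguments. Ejiri attaches to $\G_m$ an invariant $t(m)$, defined as a supremum over all Frobenius pullbacks. He proves two inequalities for it, combines them by division with remainder, and lets the exponent of the trace map tend to infinity twice: first for one sufficiently divisible degree, then for the others. This gives $t(m)\ge0$. To pass from there to weak positivity, he uses the Frobenius trace on $Y$, Serre vanishing and Castelnuovo--Mumford regularity \cite[Propositions~4.6 and~4.7]{Eji17}. The sequel \cite{Eji24} develops invariants of this kind further, together with base loci of coherent sheaves, and obtains Fujita-type generation theorems. In the present proof, \eqref{eq:intro} replaces the invariant and both limit arguments, and the only cohomology that occurs is $H^0$.

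Several ingredients are borrowed. The two kinds of morphisms between the $\G_m$, and the idea of testing them on twisted Frobenius pullbacks, come from \cite{Eji17}, which builds on \cite{Pat18}. In particular Lemma \ref{lem:trace} is known; we prove it directly, in the formalism of \cite[\S2]{PSZ18} and \cite[\S3]{Eji24}. Starting from a crude twist and letting it improve itself is a device of Viehweg \cite{Vie83}, also used by Popa and Schnell \cite{PS14}. Lemma \ref{lem:monomial} is a quantitative form of Hartshorne's argument that $p$-ample bundles are ample \cite[\S6]{Har66}; see \cite[Proposition~4.1]{Lan26} for a related criterion for weak positivity. Our contribution is the induction \eqref{eq:intro} and the resulting shorter route to the theorem.

\subsection{Notation}
Varieties are integral separated schemes of finite type over an algebraically closed field $k$ of characteristic $p>0$. We write $F_W$ for the absolute Frobenius morphism of a scheme $W$. For a coherent sheaf $\G$ and $N\ge1$, we write $S^N\G$ for the symmetric power and $\G^{**}$ for the double dual. A morphism of sheaves on a variety is \emph{generically surjective} if it is surjective on the stalks at the generic point.

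\section{Preliminaries}

\subsection{Trace of Frobenius morphisms}
Let $\pi:S\to T$ be a finite morphism of noetherian schemes. On coherent sheaves $\pi_*$ has a right adjoint $\pi^!$, given by $\pi_*\pi^!\M=\sHom(\pi_*\O_S,\M)$. It is compatible with composition, and for line bundles $\M$ on $T$ and $\N$ on $S$ we have
\begin{equation}\label{eq:duality}
\pi^!\M\cong\pi^!\O_T\otimes\pi^*\M,\qquad
\sHom(\pi_*\N,\M)\cong\pi_*(\N^{-1}\otimes\pi^!\M);
\end{equation}
see \cite[III, Exercise~6.10]{Har77}. If $W$ is a smooth variety, then $F_W^e$ is finite and flat, and
\begin{equation}\label{eq:cartier}
(F_W^e)^!\O_W\cong\omega_W^{1-p^e};
\end{equation}
see \cite[\S1.1 and \S1.3]{BK05}. We also use that direct images under separated morphisms of finite type commute with flat base change \cite[III, Proposition~9.3]{Har77}.

\begin{defn}[{\cite{Sch14}}]\label{defn:S0}
Let $Z$ be an equidimensional Gorenstein scheme of finite type over an algebraically closed field of characteristic $p$. Let $\M$ be a line bundle on $Z$, and let $\Gamma=E/a$, where $E$ is an effective Cartier divisor and $p\nmid a$. For $e>0$ with $a\mid p^e-1$, consider
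\begin{equation}\label{eq:ev}
\Hom\bigl({F_Z^e}_*\O_Z((p^e-1)\Gamma),\M\bigr)\to H^0(Z,\M),\qquad\varphi\mapsto\varphi(1).
\end{equation}
The intersection of the images of these maps is denoted by $S^0(Z,\Gamma,\M)$.
\end{defn}

Under duality, \eqref{eq:ev} is the trace map with source $H^0(Z,\M^{p^e}((1-p^e)(K_Z+\Gamma)))$, so this agrees with \cite[Definition~3.2]{Eji17}. On a scheme which is only $S_2$ and Gorenstein in codimension one, both $S^0$ and $H^0$ are computed on any Gorenstein open subset on which the divisors are Cartier and whose complement has codimension at least two.

\subsection{Trace of relative Frobenius morphisms}

\begin{notation}\label{notation}
Let $f:X\to Y$ be a separable surjective morphism of normal projective varieties. Let $\Delta\ge0$ be a $\Q$-Weil divisor on $X$, and let $a$ be a positive integer prime to $p$ with $a\Delta$ integral. Denote by $\eta$ and $\ol\eta$ the generic and the geometric generic point of $Y$, and put $D:=a(K_{X_{\ol\eta}}+\Delta_{\ol\eta})$.

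Let $U$ be the smooth locus of $Y$, let $V$ be the smooth locus of $f^{-1}(U)$, and let $g:V\to U$ be induced by $f$. We set
\[
\L:=\O_V(a(K_{V/U}+\Delta)),\qquad \G_m:=g_*\L^m,\qquad Z:=V_{\ol\eta}.
\]
\end{notation}

As $X$ is normal, the complement of $V$ in $f^{-1}(U)$ has codimension at least two. This has two consequences. First,
\begin{equation}\label{eq:restrict}
\G_m\cong\bigl(f_*\O_X(am(K_X+\Delta))\otimes\omega_Y^{-am}\bigr)\big|_U,
\end{equation}
so $\G_m$ is coherent. Second, $Z$ is an open subset of $X_{\ol\eta}$ whose complement has codimension at least two, and it is Gorenstein because $V_\eta$ is regular. Hence
\[
H^0(X_{\ol\eta},mD)=H^0(Z,\L_Z^m),\qquad
S^0(X_{\ol\eta},\Delta_{\ol\eta},mD)=S^0(Z,\Delta_Z,\L_Z^m).
\]

\begin{lem}\label{lem:trace}
With Notation \ref{notation}, let $m>0$ satisfy $S^0(X_{\ol\eta},\Delta_{\ol\eta},mD)=H^0(X_{\ol\eta},mD)$, and let $q=p^e>1$ satisfy $a\mid q-1$. Then there is a generically surjective morphism
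\[
\G_{qm-(q-1)/a}\to {F_U^e}^*\G_m .
\]
\end{lem}

\begin{proof}
Factor $F_V^e=w\circ\rho$ through the relative Frobenius morphism $\rho$, the square below being cartesian:
\[
\xymatrix{V\ar[r]^{\rho}\ar[dr]_{g}&V'\ar[r]^{w}\ar[d]^{g'}&V\ar[d]^{g}\\ &U\ar[r]_{F_U^e}&U.}
\]
Since ${F_U^e}_*\O_U$ is locally free, $w^!\O_V\cong g'^*(F_U^e)^!\O_U\cong g'^*\omega_U^{1-q}$. By \eqref{eq:duality} and \eqref{eq:cartier},
\[
\omega_V^{1-q}\cong\rho^!w^!\O_V\cong\rho^!\O_{V'}\otimes g^*\omega_U^{1-q},
\]
that is, $\rho^!\O_{V'}\cong\omega_{V/U}^{1-q}$. As $\rho^*w^*\L^m\cong\L^{qm}$, evaluation at $1$ is a morphism
\[
\rho_*\L^{qm-(q-1)/a}\cong\sHom\bigl(\rho_*\O_V((q-1)\Delta),\,w^*\L^m\bigr)\to w^*\L^m .
\]
Applying $g'_*$ and using the flatness of $F_U^e$, we get
\[
\theta:\G_{qm-(q-1)/a}\to g'_*w^*\L^m\cong{F_U^e}^*\G_m .
\]

Now base change $g$ and $g'$ along the flat morphism $\ol\eta\to U$. This commutes with $\rho_*$, $\sHom$ and $g'_*$. It turns $\rho$ into the relative Frobenius morphism $Z\to Z'$, where $Z'$ is the base change of $Z$ by $F_{\ol\eta}^e$. The field $k(\ol\eta)$ is perfect, so the projection $Z'\to Z$ is an isomorphism of schemes. Under this identification, $\rho$ becomes $F_Z^e$ and $w^*\L^m$ becomes $\L_Z^m$. Therefore $\theta\otimes k(\ol\eta)$ is identified with the map \eqref{eq:ev} for $(Z,\Delta_Z,\L_Z^m)$, which is surjective by assumption.
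\end{proof}

\section{Weak positivity and Frobenius pullbacks}

In this section we pass from Frobenius pullbacks to symmetric powers. A coherent sheaf on a variety is \emph{generically globally generated} if its global sections span its stalk at the generic point. This property passes to finite direct sums, to tensor products, and to the target of a generically surjective morphism. In particular, it is preserved by twisting with a base point free divisor.

\begin{defn}[{\cite[Definition~4.2]{Eji17}}]\label{defn:wp}
Let $\F$ be a coherent sheaf on a normal projective variety. We call $\F$ \emph{weakly positive} if, given an ample Cartier divisor $H$ and an integer $\alpha>0$, one can find an integer $\beta>0$ for which $(S^{\alpha\beta}\F)^{**}(\beta H)$ is generically globally generated.
\end{defn}

\begin{lem}\label{lem:monomial}
Let $\G$ be a coherent sheaf of rank $r$ on a variety $U$, and let $H$ be a base point free Cartier divisor. Let $Q=p^d$, and let $b,c\ge0$ be integers such that $({F_U^d}^*\G)(bH)$ and $\G(cH)$ are generically globally generated. Then so is $(S^N\G)(\beta H)$, for all integers $N\ge1$ and
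\[
\beta\ge bN/Q+crQ .
\]
\end{lem}

\begin{proof}
The map $x\mapsto x^Q$ is additive in the symmetric algebra, so it defines a morphism ${F_U^d}^*\G\to S^Q\G$. Multiplying, we obtain
\[
\bigoplus_{\substack{s\ge0,\ 0\le t\le rQ\\ Qs+t=N}}({F_U^d}^*\G)^{\otimes s}\otimes\G^{\otimes t}\to S^N\G .
\]
This is generically surjective, because a monomial in $r$ variables is the $Q$-th power of a monomial times a monomial with all exponents less than $Q$. The summand indexed by $(s,t)$ becomes generically globally generated after twisting by $(bs+ct)H$, and $bs+ct\le bN/Q+crQ\le\beta$.
\end{proof}

\section{Main theorem}

\begin{thm}[{\cite[Theorem~5.1]{Eji17}}]\label{thm:main}
With Notation \ref{notation}, suppose that there are integers $l,m_0>0$ such that
\begin{itemize}
\item[(i)] $\bigoplus_{m\ge0}H^0(X_{\ol\eta},mlD)$ is finitely generated over $k(\ol\eta)$, and
\item[(ii)] $S^0(X_{\ol\eta},\Delta_{\ol\eta},mD)=H^0(X_{\ol\eta},mD)$ for all $m\ge m_0$.
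\end{itemize}
Then the sheaves $f_*\O_X(am(K_X+\Delta))\otimes\omega_Y^{-am}$ with $m\ge m_0$ are weakly positive.
\end{thm}

Condition (i) holds whenever $K_{X_{\ol\eta}}+\Delta_{\ol\eta}$ is finitely generated in the sense of \cite[Definition~3.8]{Eji17}, since finite generation passes to Veronese subrings. Theorem \ref{thm:intro} is the case where $X$ and $Y$ are smooth and $l=1$.

\begin{proof}
\textbf{Step 1.} We find an integer $M\ge m_0$ such that the multiplication map
\begin{equation}\label{eq:mult}
\bigoplus_{m_0\le i\le m-m_0}\G_i\otimes\G_{m-i}\to\G_m
\end{equation}
is generically surjective for all $m>M$.

The ring $R:=\bigoplus_{m\ge0}(\G_m)_\eta=\bigoplus_{m\ge0}H^0(V_\eta,\L^m)$ is a domain, and $R\otimes_{k(\eta)}k(\ol\eta)=\bigoplus_{m\ge0}H^0(X_{\ol\eta},mD)$. By (i), the subring $R^{(l)}:=\bigoplus_mR_{ml}$ is finitely generated over $k(\eta)$. So is $R$, by a standard argument: if the $R^{(l)}$-module $\bigoplus_mR_{ml+i}$, $0<i<l$, contains an element $x\ne0$, then multiplication by $x^{l-1}$ embeds it in the noetherian ring $R^{(l)}$.

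Choose homogeneous generators of $R$, of degrees at most $\delta$ with $\delta\ge1$, and put $M:=2m_0+\delta$. In a product of generators of total degree $m>M$, take the shortest initial segment of degree $i\ge m_0$. Then $i<m_0+\delta$, so the remaining factors have total degree $m-i>m_0$. Hence the product lies in the image of \eqref{eq:mult} at $\eta$.

\smallskip
\noindent\textbf{Step 2.} We carry out the induction. Fix $q=p^e$ with $a\mid q-1$ and $(q-1)/a\ge M$, and write $\Phi:={F_U^e}^*$. Let $H$ be an ample Cartier divisor on $Y$. In Definition \ref{defn:wp} we may replace $H$ by a multiple $\nu H$: if $\beta$ works for $(\nu H,\nu\alpha)$, then $\nu\beta$ works for $(H,\alpha)$. Thus we may assume that $H$ is base point free and that $\G_m(mH)$ is globally generated on $U$ for the finitely many $m$ with $m_0\le m\le M$. We claim that
\begin{equation}\label{eq:key}
(\Phi^j\G_m)\bigl(m(q-1)^jH\bigr)\ \text{is generically globally generated}
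\end{equation}
for all $j\ge0$ and $m\ge m_0$.

We argue by induction on $(j,m)$ in the lexicographic order. Note that $\Phi$ commutes with direct sums and tensor products, and preserves generic surjectivity.
\begin{itemize}
\item Let $m>M$. Apply $\Phi^j$ to \eqref{eq:mult}. The twist in \eqref{eq:key} is additive in $m$, so the claim follows from the cases $(j,i)$ and $(j,m-i)$.
\item Let $m\le M$ and $j=0$. The claim holds by the choice of $H$.
\item Let $m\le M$ and $j>0$. Put $n:=qm-(q-1)/a$. Since $m\le(q-1)/a\le(q-1)m$, we have
\[
m\le n\le(q-1)m .
\]
By (ii) and Lemma \ref{lem:trace}, there is a generically surjective morphism $\Phi^{j-1}\G_n\to\Phi^j\G_m$. The claim follows from the case $(j-1,n)$, because $n(q-1)^{j-1}\le m(q-1)^j$.
\end{itemize}

\smallskip
\noindent\textbf{Step 3.} We deduce weak positivity. Fix $m\ge m_0$ and $\alpha>0$, and let $r$ be the rank of $\G_m$. Choose $j$ with $m(q-1)^j/q^j\le1/(2\alpha)$, and then an integer $\beta>2mrq^j$. By \eqref{eq:key} for $(j,m)$ and $(0,m)$, Lemma \ref{lem:monomial} applies to $\G_m$ with $Q=q^j$, $b=m(q-1)^j$ and $c=m$. For $N=\alpha\beta$ we have
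\[
bN/Q+crQ\le\beta/2+\beta/2=\beta,
\]
so $(S^{\alpha\beta}\G_m)(\beta H)$ is generically globally generated on $U$.

Finally, let $\F:=f_*\O_X(am(K_X+\Delta))\otimes\omega_Y^{-am}$. By \eqref{eq:restrict}, the generic stalk of the reflexive sheaf $(S^{\alpha\beta}\F)^{**}(\beta H)$ is spanned by sections over $U$. These extend to $Y$, since $Y$ is normal and $Y\setminus U$ has codimension at least two.
\end{proof}

\begin{rem}
In Definition \ref{defn:wp}, the open set on which the sections generate may depend on $\alpha$. The proof gives one open set for all $\alpha$, as Viehweg's original definition \cite{Vie83} requires. Indeed, for fixed $m$ the induction involves only the $\G_n$ with $n\le\max\{m,(q-1)M\}$, hence only Frobenius pullbacks of finitely many morphisms. Let $U_0\subseteq U$ be a dense open set on which these morphisms are surjective and $\G_m$ is locally free. The Frobenius pullbacks remain surjective on $U_0$. So Lemma \ref{lem:monomial} and Steps 2 and 3 hold with any point of $U_0$ in place of the generic point.
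\end{rem}

\begin{rem}
The application to Iitaka's conjecture in \cite[Theorem~7.2]{Eji17} uses the inequality $t(U,\G_m,H)\ge0$ for the invariant of \cite[Definition~4.4]{Eji17}. This is also contained in \eqref{eq:key}, which gives $t(U,\G_m,H)\ge-m(1-1/q)^j$ for every $j>0$.
\end{rem}

\end{document}
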